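\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Th}{\mathcal{T}_{\epsilon,\varepsilon_0}}

\title[Length spectrum metrics and intersection numbers]{On the comparison of length spectrum metrics for surfaces with boundary, by intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Papadopoulos, Su and Th\'eret proved that four metrics and weak metrics, defined by lengths of curves and arcs on a surface with boundary, differ by bounded amounts on the $\varepsilon_0$-relative $\epsilon$-thick part of Teichm\"uller space. We derive all these comparisons from one inequality: if an arc or a curve is shrunk by some factor, then a closed curve is stretched by at least a fixed multiple of that factor. The inequality comes from counting intersection points in two ways.

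\bigskip
\noindent AMS Mathematics Subject Classification: 32G15; 30F60.

\medskip
\noindent Keywords: Teichm\"uller space, length spectrum metric, weak metric, intersection number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a connected oriented surface of finite type, possibly with punctures, with $\partial S\neq\emptyset$ and $\chi(S)<0$. Hyperbolic structures on $S$ have geodesic boundary and a cusp at each puncture, so their area is $a=2\pi|\chi(S)|$. Their reduced Teichm\"uller space is written $\T(S)$.

We keep the notation of \cite{LPST}. Thus $\C$ consists of the homotopy classes of simple closed curves that are homotopic neither to a point nor to a puncture; it includes the boundary components. The set $\B$ consists of the boundary components and of the classes of essential simple arcs, whose endpoints may slide along $\partial S$. Given $X\in\T(S)$, we identify $\alpha\in\B\cup\C$ with its geodesic representative, which is simple and, for an arc, orthogonal to $\partial S$. Its length $l_X(\alpha)$ is a continuous function of $X$.

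For $\alpha\in\B\cup\C$ and $\sigma\in\C$, let $i(\alpha,\sigma)$ be the number of points in the interior of $S$ where the two geodesics cross. Geodesics are in minimal position, so this number does not depend on $X$.

Two classical facts will be needed.

\smallskip
\noindent\emph{The collar lemma} \cite[Chapter 4]{Buser}. A boundary geodesic of length $l$ has an embedded collar of width $\arsinh(1/\sinh(l/2))$.

\smallskip
\noindent\emph{Bers's theorem} (\cite{Bers}, \cite[Chapter 5]{Buser}; in this form, \cite[Theorem 1.1]{Parlier}). A hyperbolic surface $X$ of finite area, possibly with cusps and geodesic boundary, has a pants decomposition whose curves have length at most $\max\{\operatorname{length}(\partial X),\operatorname{area}(X)\}$.

\smallskip
Our purpose is to give a short proof of the comparison theorems of Liu, Papadopoulos, Su and Th\'eret \cite[Theorems 3.6 and 3.7]{LPST}. These are Theorems \ref{th:one} and \ref{th:two} below. No result of \cite{LPST} is used.

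\section{Weak metrics and length spectrum metrics on $\T(S)$}

For $X,Y\in\T(S)$, put
\[
d(X,Y)=\log\sup_{\alpha\in\B\cup\C}\frac{l_Y(\alpha)}{l_X(\alpha)},
\qquad
\kappa(X,Y)=\log\sup_{\sigma\in\C}\frac{l_Y(\sigma)}{l_X(\sigma)}.
\]
Both expressions are modelled on Thurston's asymmetric metric \cite{Thurston}, and $\kappa\leq d$. The functions compared in \cite{LPST} are the weak metrics $d$ and $\overline d$, where $\overline d(X,Y)=d(Y,X)$, and the metrics
\[
\delta_L=\max\{d,\overline d\},\qquad d_L(X,Y)=\max\{\kappa(X,Y),\kappa(Y,X)\}.
\]

The two theorems have separate proofs in \cite{LPST}. To compare $\delta_L$ with $d_L$, each arc is replaced by a loop, following Minsky \cite{Minsky96} and Choi and Rafi \cite{CR}, and the two lengths are compared by trigonometry in seven configurations. Liu, Su and Zhong \cite{LSZ} later extended this method to a larger region of $\T(S)$. To compare $\delta_L$ with $d$ and $\overline d$, the surface is doubled. That argument rests on Thurston's theorem on maximally stretched laminations and on \cite[Theorem B]{CR}, which is proved using Teichm\"uller geodesics and quadratic differentials.

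We use instead two elementary estimates of intersection numbers, whose ideas are classical. For a fixed metric on a closed surface they go back to \cite[Expos\'e 4]{FLP}. For thick surfaces without boundary, the comparison of length with intersection number against a short filling family is in \cite[Lemma 4.7]{Minsky93}; see also \cite[Proposition 3.1]{LRT}. In that setting, the relation of such families to Thurston's metric appears in \cite[Theorem 2.2]{CR} and \cite[Theorem E]{LRT}. The point of the present note is that the estimates hold when the measured object is an \emph{arc} and the measuring object is a \emph{closed curve}. Applying one estimate on $X$ and the other on $Y$ then gives both theorems at once.

\section{Comparison in the relative thick part of $\T(S)$}

Fix $0<\epsilon\leq\varepsilon_0$. The \emph{$\varepsilon_0$-relative $\epsilon$-thick part} $\Th$ is the set of $X\in\T(S)$ on which every element of $\C$ has length at least $\epsilon$ and every boundary component has length at most $\varepsilon_0$. All constants below depend only on $\epsilon$, $\varepsilon_0$ and the topological type of $S$.

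\subsection{Lengths and intersection numbers}

A geodesic arc orthogonal to $\partial S$ starts by crossing a collar. Hence, on $\Th$, every element of $\B\cup\C$ has length at least
\[
m=\min\{1,\ \epsilon,\ \arsinh(1/\sinh(\varepsilon_0/2))\}.
\]

\begin{lemma}\label{le:upper}
For $Y\in\Th$, $\alpha\in\B\cup\C$ and $\sigma\in\C$,
\[
1+i(\alpha,\sigma)\leq 10\,m^{-2}\,l_Y(\alpha)\,l_Y(\sigma).
\]
\end{lemma}

\begin{proof}
Since $1\leq m^{-2}l_Y(\alpha)l_Y(\sigma)$, we may assume that $\alpha$ and $\sigma$ cross. Divide $\alpha$ into at most $3l_Y(\alpha)/m$ segments of length less than $m/2$, and divide $\sigma$ likewise. It suffices to show that a segment of $\alpha$ meets a segment of $\sigma$ at most once.

Otherwise, take two intersection points that are consecutive on the first segment. The subsegments joining them form a simple closed curve $c$ of length less than $m$. It is not null-homotopic, because distinct geodesics of $\mathbb H^2$ meet at most once. It does not represent an element of $\C$, because $m\leq\epsilon$. So $c$ surrounds a cusp.

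Let this cusp correspond to $z\mapsto z+1$ in the upper half-plane. Then $c$ lifts to a path from $z$ to $z+1$, where $z$ lies on a lift of $\sigma$. This lift is a half-circle, since $\sigma$ does not run out of the cusp. It is disjoint from its translate by $1$, since $\sigma$ is simple. Its diameter is therefore at most $1$, and $\operatorname{Im}z\leq 1/2$. Thus the length of $c$ is at least $2\arsinh(1/(2\operatorname{Im}z))\geq2\arsinh 1>m$, a contradiction.
\end{proof}

\begin{lemma}\label{le:lower}
There is a constant $R\geq\varepsilon_0$ such that, for every $X\in\Th$ and $\alpha\in\B\cup\C$, some $\sigma\in\C$ satisfies
\[
l_X(\sigma)\leq R\qquad\text{and}\qquad l_X(\alpha)\leq R\,\bigl(1+i(\alpha,\sigma)\bigr).
\]
\end{lemma}

\begin{proof}
The statement is unaffected by a change of marking, so we may assume that $X$ lies in a fixed compact set $\Omega\subset\T(S)$. This is the usual proof of Mumford's compactness theorem. Indeed, up to homeomorphism, a Bers decomposition of $X$ is one of finitely many pants decompositions. Its Fenchel--Nielsen lengths are bounded above and are at least $\epsilon$, and Dehn twists bring its twist angles into $[0,2\pi]$.

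If $S$ is a sphere with three holes (punctures or boundary components), then $\B\cup\C$ is finite. All lengths are then bounded on $\Omega$, and any boundary component serves as $\sigma$.

Otherwise, fix a family $\mu$ made of the interior curves of a pants decomposition and, for each of them, a curve crossing it. Every non-boundary element of $\C$ crosses some curve of $\mu$. Let $n$ be the number of curves in $\mu$, let $L$ bound their total length on $\Omega$, and set
\[
D=2L+a/\epsilon,\qquad R=\varepsilon_0+nD.
\]

Let $G\subset X$ be the union of the geodesics of $\mu$. A boundary curve of a regular neighborhood of $G$ misses $\mu$. It therefore cuts off a disk, a once-punctured disk, or an annulus along a component of $\partial S$, and none of these can contain a curve of $\mu$. So cutting $X$ along $G$ leaves only regions of these three kinds. Each region has one boundary cycle coming from $G$, which we call its \emph{rim}. A rim has length at most $2L$.

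If $\alpha$ belongs to $\mu$ or is a boundary component, take $\sigma=\alpha$. Any other $\alpha$ crosses $G$; in particular, an arc missing $G$ would lie in an annulus and be inessential. Choose $\sigma\in\mu$ maximizing $i(\alpha,\sigma)$. Then $l_X(\sigma)\leq L\leq R$, and $G$ cuts $\alpha$ into at most $1+n\,i(\alpha,\sigma)$ segments. It remains to show that each segment has length at most $D$. For this, note that a segment is a shortest path in its homotopy class, where ends on $G$ are fixed and an end on $\partial S$ may slide.

A segment with both ends on a rim is simple, so it cuts off a disk from its region. It is thus homotopic to a part of the rim, and has length at most $2L$.

Any other segment joins a boundary component $\gamma$ to the rim of the adjacent annulus. Let $w$ be the distance from $\gamma$ to this rim. The points of the annulus at distance less than $w$ from $\gamma$ form a collar of area $l_X(\gamma)\sinh w\geq\epsilon w$, so $w\leq a/\epsilon$. All paths in the annulus from a given point to $\gamma$ are homotopic. One of them follows the rim to a point nearest to $\gamma$ and then goes straight to $\gamma$. Hence the segment has length at most $2L+w\leq D$.
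\end{proof}

\subsection{Comparison of the metrics and weak metrics}

Set $K=\log(10R^2/m^2)$, which is positive since $R\geq m$.

\begin{proposition}\label{prop:main}
For all $X,Y\in\Th$,
\[
d(Y,X)\leq\kappa(X,Y)+K.
\]
\end{proposition}

\begin{proof}
Given $\alpha\in\B\cup\C$, choose $\sigma\in\C$ by Lemma \ref{le:lower} on $X$, and apply Lemma \ref{le:upper} on $Y$. Since $l_X(\sigma)\leq R$, we obtain
\[
\frac{l_X(\alpha)}{l_Y(\alpha)}
\leq\frac{R\,(1+i(\alpha,\sigma))}{l_Y(\alpha)}
\leq\frac{10R}{m^2}\,l_Y(\sigma)
\leq e^{K}\,\frac{l_Y(\sigma)}{l_X(\sigma)}
\leq e^{K+\kappa(X,Y)}.
\]
Now take the supremum over $\alpha$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{LPST}}]\label{th:one}
For all $X,Y\in\Th$,
\[
d_L(X,Y)\leq\delta_L(X,Y)\leq d_L(X,Y)+K.
\]
\end{theorem}

\begin{proof}
The first inequality follows from $\kappa\leq d$. For the second, apply Proposition \ref{prop:main} to $(X,Y)$ and to $(Y,X)$, and take the maximum.
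\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{LPST}}]\label{th:two}
For all $X,Y\in\Th$,
\[
d(X,Y)\leq\delta_L(X,Y)\leq d(X,Y)+K
\]
and
\[
\overline d(X,Y)\leq\delta_L(X,Y)\leq\overline d(X,Y)+K.
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:main} and $\kappa\leq d$ give $\overline d\leq d+K$ on $\Th$. Exchanging $X$ and $Y$ gives $d\leq\overline d+K$. Both statements follow, as $\delta_L=\max\{d,\overline d\}$.
\end{proof}

\begin{remark}
The one-sided estimate of \cite[Proposition 3.5]{LPST} also follows, by using Proposition \ref{prop:main} twice:
\[
\kappa(X,Y)\leq d(X,Y)\leq\kappa(Y,X)+K\leq d(Y,X)+K\leq\kappa(X,Y)+2K.
\]
\end{remark}

\begin{remark}
The constant $K$ depends on $\epsilon$, $\varepsilon_0$ and the type of $S$, exactly as in the statements of \cite{LPST}. For Theorem \ref{th:one} alone, it is shown in \cite{LSZ} that the lower bound $\epsilon$ can be dropped and that the constant can be taken independent of $S$. The argument above does not give that extension.
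\end{remark}

\end{document}
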